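\documentclass[10pt,english,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[marginratio={1:1,1:1},totalwidth=400pt,totalheight=600pt]{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Heis}{\operatorname{Heis}}

\title[Selflessness and the relative Dixmier property]
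{Selflessness and the relative Dixmier property for twisted group $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We show that the relative Dixmier property does not imply selflessness for inclusions of twisted group $C^*$-algebras, even when both algebras are selfless. We construct a locally finite group $G$, an abelian subgroup $H$ and a two-cocycle $\sigma$ such that $C_r^*(H,\sigma)$ is the CAR algebra and every element of $C_r^*(G,\sigma)$ can be averaged in norm to its trace by conjugating with elements of $H$, while the inclusion is not selfless.
\end{abstract}

\maketitle

\section{Introduction}

Consider a unital inclusion $B\subseteq A$ of $C^*$-algebras, where $A$ carries a faithful tracial state $\tau$. There are several ways of saying that $B$ is large enough to witness the simplicity of $A$. The inclusion is \emph{$C^*$-irreducible}, in the sense of R\o rdam \cite{Rordam}, when all $C^*$-algebras between $B$ and $A$ are simple. It has the \emph{relative Dixmier property} \cite{Popa} when, for each $a\in A$, the scalar $\tau(a)1$ is a norm limit of convex combinations of conjugates of $a$ by unitaries of $B$. Building on Robert's notion of a selfless $C^*$-algebra \cite{Robert}, Hayes, Kunnawalkam Elayavalli, Patchell and Robert \cite{HKEPR} call the inclusion \emph{selfless} when an ultrapower of $B$ contains a nontrivial $C^*$-algebra which, together with $A$, generates a reduced free product. Each of these properties implies the previous one. The last one is a regularity property: it ensures that all intermediate $C^*$-algebras have strict comparison and stable rank one.

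Let $H$ be a subgroup of a discrete group $G$ and let $\sigma$ be a two-cocycle on $G$. If $H$ is normal, B\'edos and Omland proved that $C_r^*(H,\sigma)\subseteq C_r^*(G,\sigma)$ is $C^*$-irreducible exactly when the smaller algebra is simple and the relative Kleppner condition holds, and that this is equivalent to the relative Dixmier property when the smaller algebra has a unique tracial state \cite[Theorem~6.2]{BO}. Omland \cite{Omland} has since added selflessness to this list, for $G$ countable and amenable, $H$ infinite and normal, and $C_r^*(H,\sigma)$ selfless. Without normality, averaging is known to give selflessness as soon as the inclusion is $\cZ$-stable and the larger algebra is exact \cite[Theorem~2.9]{HKEPR}, by an argument of Ozawa \cite{Ozawa}.

One would like to know whether averaging alone is enough for algebras coming from groups. When $H=G$ is nontrivial and $\sigma$ is trivial, the Dixmier property is equivalent to $C^*$-simplicity \cite{Haagerup,Kennedy} and selflessness is equivalent to $C^*$-simplicity together with strict comparison \cite{RobertSC}. In that case, the question is therefore whether all simple reduced group $C^*$-algebras have strict comparison \cite[Problem~XCI]{STW}. The answer is positive for many classes of groups, see for instance \cite{AGKEP,Ozawa,Vigdorovich}.

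The purpose of this article is to show that the answer is negative for twisted inclusions. In Theorem~\ref{main} we construct a countable locally finite group $G$, an abelian subgroup $H$ and a two-cocycle $\sigma$ with values in $\{\pm1\}$ such that $B=C_r^*(H,\sigma)$ is the CAR algebra, and such that the averages of any $a\in C_r^*(G,\sigma)$ over an increasing sequence of finite subgroups of $H$ converge in norm to $\tau(a)1$. Nevertheless, there are involutions $t_1,t_2,\dotsc$ in $G\setminus H$ satisfying
\[
\lim_{j\to\infty}\ \inf\Big\{\,\Big\|\frac1r\sum_{l=1}^r v_l^*\lambda_\sigma(t_j)v_l\Big\| : v_1,\dotsc,v_r \text{ unitaries in } B\,\Big\}=1
\]
for every $r\in\N$. Hence the inclusion is not selfless. The obstruction is specific to the inclusion: the twisted $C^*$-algebra of every intermediate group is selfless, and so is the inclusion obtained by tensoring with the CAR algebra, cf.~Corollary~\ref{consequences}. In particular, Omland's theorem does not extend to non-normal subgroups, even if the relative Kleppner condition is strengthened to the relative Dixmier property. We stress that our example needs both a proper subgroup and a nontrivial cocycle. It does not settle Problem~XCI, nor its version for untwisted inclusions.

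As in Villadsen's constructions \cite{Villadsen}, we carry an obstruction through an inductive limit while making the limit simple. The difficulty is that one cannot prescribe the representations of a twisted group $C^*$-algebra: along with $\pi_1,\pi_2,\pi_3$ comes $\pi_1\otimes\overline{\pi_2}\otimes\pi_3$. So the averaging has to be enforced by relations in the group, and the obvious relations are too strong. For example, if $\lambda_\sigma(t)$ anticommutes with some $\lambda_\sigma(h)$, where $h\in H$, then two unitaries average it to zero.

The relations we use are modeled on the threshold secret sharing scheme of Benaloh and Leichter \cite{BL}. They force the product of any $K$ among $N$ commuting projections to vanish, where $K/N$ is small, and this gives the averaging. On the other hand, they are compatible with prescribing the value of almost every share up to a bounded amount of information. We use this to build representations in which a bounded number of elements of $B$ cannot distinguish $\lambda_\sigma(t_j)$ from the identity. Properties of this kind are known in cryptography as local leakage resilience, and the idea of proving them by Fourier analysis is due to Benhamouda, Degwekar, Ishai and Rabin \cite{BDIR}. We need an exact version with prescribed marginals, which we prove from scratch.

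The article has four more sections. In Section~\ref{prel} we fix our notation and state the two results on selfless inclusions that we use. Section~\ref{coupling} is combinatorial and contains the coupling lemma just alluded to. In Section~\ref{hidden} we introduce hidden elements of finite groups, show that they resist averaging, and carry out the inductive step. The main theorem is proved in Section~\ref{example}, which ends with some consequences and a question.

\section{Preliminaries}\label{prel}

For a discrete group $G$ and a normalized two-cocycle $\sigma$ on $G$, we let $\lambda_\sigma$ denote the left regular $\sigma$-projective representation, $C_r^*(G,\sigma)$ the $C^*$-algebra it generates, and $\tau$ the canonical faithful tracial state, which vanishes on $\lambda_\sigma(g)$ for $g\neq e$. If $H\leq G$, we regard $C_r^*(H,\sigma)$ as the closed span of $\lambda_\sigma(H)$ in $C_r^*(G,\sigma)$.

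All our cocycles will come from central extensions. Suppose that $\Gamma$ is a group with a distinguished central element $z$ of order two, and set $G=\Gamma/\langle z\rangle$. Choose a section $g\mapsto\tilde g$ with $\tilde e=e$, and put $\sigma(g,h)=(-1)^k$ when $\tilde g\tilde h=z^k\widetilde{gh}$. Then $\sigma$ is a two-cocycle, and
\[
u(z^k\tilde g)=(-1)^k\lambda_\sigma(g)
\]
defines a homomorphism from $\Gamma$ into the unitary group of $A_\Gamma:=C_r^*(G,\sigma)$. When $\Gamma$ is finite, $A_\Gamma$ is the quotient of $\C[\Gamma]$ by the relation $z=-1$. Its representations are then the unitary representations of $\Gamma$ sending $z$ to $-1$.

Finite sets are always equipped with the uniform probability measure, and $\E$ denotes the corresponding mean. If $\Gamma$ is finite and $\Lambda$ is a finite $\Gamma$-set on which $z$ has no fixed points, then $A_\Gamma$ is represented on the space of odd functions
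\[
L^2_-(\Lambda)=\{\xi\in L^2(\Lambda):\xi(z\lambda)=-\xi(\lambda)\text{ for all }\lambda\in\Lambda\}
\]
by $u(g)\xi=\xi\circ g^{-1}$.

Let $X$ be a finite-dimensional vector space over the field $\F_2$ with two elements, and set $\widetilde X=\F_2\times X$. The \emph{Heisenberg group} $\Heis(X)$ is the group of permutations of $\widetilde X$ generated by
\[
z(k,x)=(k+1,x),\qquad T_a(k,x)=(k,x+a),\qquad D_\chi(k,x)=(k+\chi(x),x),
\]
where $a\in X$ and $\chi$ belongs to the dual space $X^*$. It acts transitively on $\widetilde X$. It is presented by the relations saying that $z$ is a central involution, that $a\mapsto T_a$ and $\chi\mapsto D_\chi$ are homomorphisms, and that
\begin{equation}\label{weyl}
D_\chi T_a=z^{\chi(a)}T_aD_\chi.
\end{equation}
In particular, every element $g\in\Heis(X)\setminus\langle z\rangle$ is conjugate to $zg$. The algebra $B_X:=A_{\Heis(X)}$ has dimension $\lvert X\rvert^2$ and acts irreducibly on $L^2_-(\widetilde X)$, so it is a full matrix algebra of size $\lvert X\rvert$. If $\Omega$ is another finite-dimensional $\F_2$-vector space, then $\Heis(X\oplus\Omega)$ is generated by commuting copies of $\Heis(X)$ and $\Heis(\Omega)$ with the same $z$, and it acts on $\widetilde X\times\Omega$.

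Finally, let $B\subseteq A$ be a unital inclusion of separable $C^*$-algebras, and let $\tau$ be a faithful tracial state on $A$. The inclusion is \emph{selfless} if there are a unital $C^*$-algebra $C\neq\C$ with a GNS-faithful state, and a state-preserving embedding of the reduced free product $A*C$ into a norm ultrapower $A^\omega$, which is the diagonal embedding on $A$ and maps $C$ into $B^\omega$. The algebra $A$ is called selfless if $A\subseteq A$ is. The inclusion is \emph{$\cZ$-stable} \cite{Sarkowicz} if it is isomorphic to $B\otimes\cZ\subseteq A\otimes\cZ$, where $\cZ$ is the Jiang--Su algebra.

\begin{theorem}[{\cite[Theorems~2.5(iv) and~2.9]{HKEPR}}]\label{known}
Let $B\subseteq A$ and $\tau$ be as above.
\begin{itemize}
\item[(i)] If the inclusion is selfless, then for each $a\in A$ with $\tau(a)=0$ there are unitaries $v_1,\dotsc,v_5\in B$ such that $\big\|\frac15\sum_{l}v_l^*av_l\big\|\leq\frac9{10}\|a\|$.
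\item[(ii)] If $A$ is exact and the inclusion is $\cZ$-stable and has the relative Dixmier property, then it is selfless.
\end{itemize}
\end{theorem}

\section{A coupling lemma}\label{coupling}

Let $K\geq4$ and $L$ be powers of two, and let $V$ be an $\F_2$-vector space with $N=KL$ elements. We denote by $\cS$ the set of all subsets of $V$ having exactly $K$ elements, and set
\[
\cS_0=\{J\in\cS:0\in J\},\qquad W=\F_2^{\cS_0},\qquad \Omega=V\oplus W.
\]
If $i\in I\in\cS$, then the translate $I+i$ belongs to $\cS_0$. We may therefore define a linear map $\partial\colon W^V\to\F_2^{\cS}$ by
\[
(\partial s)(I)=\sum_{i\in I}s_i(I+i)\qquad\text{for } s=(s_i)_{i\in V}\in W^V \text{ and } I\in\cS.
\]
We write $\mathbf 1$ for the constant function $1$ in $\F_2^{\cS}$. Note that if $\partial s=\mathbf 1$, then fewer than $K$ of the $N$ entries $s_i$ can be zero. We will see that this condition still leaves us free to prescribe the distributions of the individual entries.

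We will use the following form of Finner's inequality \cite{Finner}, whose short proof we recall. The $\ell^q$-norms in it refer to counting measure.

\begin{lemma}\label{finner}
Let $S_1,\dotsc,S_n$ be subsets of a finite set $S$, and assume that each element of $S$ belongs to at least $q\geq1$ of them. Then for all functions $F_j\colon\F_2^{S_j}\to[0,\infty)$ we have
\[
\sum_{\gamma\in\F_2^S}\ \prod_{j=1}^nF_j(\gamma|_{S_j})\leq\prod_{j=1}^n\|F_j\|_{\ell^q}.
\]
\end{lemma}

\begin{proof}
Sum first over a single coordinate of $\gamma$. It occurs in $q'\geq q$ of the factors. By H\"older's inequality, the sum does not decrease if we replace each of these factors by its $\ell^{q'}$-norm in that coordinate, and then by its $\ell^q$-norm, which is at least as large. The new functions depend on one coordinate less and have the same total $\ell^q$-norms as the old ones. The assertion follows by induction on $\lvert S\rvert$.
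\end{proof}

By a \emph{density} on $W$ we mean a nonnegative function with mean one. We identify it with the probability measure it defines.

\begin{lemma}\label{marginals}
Let $0<\alpha<1$ and $L$ be given. The following holds for all sufficiently large $K$. If $b\in\F_2^{\cS}$ and $(f_i)_{i\in V}$ are rational-valued densities on $W$ satisfying $\alpha\leq f_i\leq\alpha^{-1}$, then there is a rational-valued probability measure on $W^V$ which is supported on $\partial^{-1}(b)$ and has marginals $f_i$.
\end{lemma}

\begin{proof}
Set $\eta=\frac2\alpha(1-\frac\alpha2)^{K-3}$, and assume that $K$ is so large that $(1+\eta)^{2L}\leq\frac43$. Let $\cD$ be the compact convex set of all densities $g$ on $W$ with $\frac\alpha2\leq g\leq\frac2\alpha$. For $g\in\cD$ and $v\in W$, put
\[
\widehat g(v)=\E_{w\in W}\,g(w)(-1)^{v\cdot w}.
\]
Then $\widehat g(0)=1$. Since $g-\frac\alpha2$ is nonnegative with mean $1-\frac\alpha2$, we have $\lvert\widehat g(v)\rvert\leq1-\frac\alpha2$ for $v\neq0$. Moreover, $\sum_v\lvert\widehat g(v)\rvert^2=\E\,g^2\leq\frac2\alpha$. Hence
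\begin{equation}\label{fourier}
\sum_{v\in W}\lvert\widehat g(v)\rvert^{K-1}\leq1+\eta.
\end{equation}

Given $\mathbf g=(g_i)_{i\in V}\in\cD^V$, consider the nonnegative function on $W^V$ defined by
\[
\Phi_{\mathbf g}(s)=\Big(\sum_{\gamma\in\F_2^{\cS}}(-1)^{\gamma\cdot(\partial s+b)}\Big)\prod_{j\in V}g_j(s_j).
\]
It vanishes outside $\partial^{-1}(b)$. For $\gamma\in\F_2^{\cS}$ and $j\in V$, define $\gamma_j\in W$ by $\gamma_j(J)=\gamma(J+j)$. Up to a relabeling, $\gamma_j$ is the restriction of $\gamma$ to $\{I\in\cS:j\in I\}$, and we have $\gamma\cdot\partial s=\sum_j\gamma_j\cdot s_j$. It follows that the mean of $\Phi_{\mathbf g}$ over $\{s:s_i=w\}$ is equal to $g_i(w)h_i(w)$, where
\[
h_i(w)=\sum_{\gamma\in\F_2^{\cS}}(-1)^{\gamma\cdot b+\gamma_i\cdot w}\prod_{j\neq i}\widehat{g_j}(\gamma_j).
\]
Every $I\in\cS$ contains at least $K-1$ elements $j\neq i$. So Lemma~\ref{finner} and \eqref{fourier} give
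\[
\sum_{\gamma\in\F_2^{\cS}}\ \prod_{j\neq i}\lvert\widehat{g_j}(\gamma_j)\rvert\leq(1+\eta)^{(N-1)/(K-1)}\leq(1+\eta)^{2L}\leq\tfrac43.
\]
As the term with $\gamma=0$ is equal to $1$, we get that $\frac23\leq h_i\leq\frac43$.

We now correct the marginals by rescaling, in the manner of Sinkhorn \cite{Sinkhorn}. The density
\[
g_i'=\frac{f_i/h_i}{\E(f_i/h_i)}
\]
lies between $f_i/2$ and $2f_i$, so $\mathbf g\mapsto(g_i')_{i\in V}$ is a continuous map from $\cD^V$ into itself. By Brouwer's theorem it has a fixed point $\mathbf g$. For this $\mathbf g$, each $g_ih_i$ is a positive multiple of $f_i$. Normalizing $\Phi_{\mathbf g}$, we obtain a probability measure on $\partial^{-1}(b)$ with marginals $f_i$. The set of all such measures is thus a nonempty polytope defined by rational linear constraints, and any of its vertices is rational-valued.
\end{proof}

The next proposition converts these couplings into permutations. It provides any finite number of coordinate systems on one set. They nearly agree on the value of a given coloring, while any two of them differ by solutions of $\partial s=\mathbf1$.

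\begin{proposition}\label{bijections}
Let $M\in\N$, a rational number $0<\delta<1$, and $L$ be given. The following holds for all sufficiently large $K$. Let $C$ be a set with at most $M$ elements, $\kappa\colon\Omega\to C$ a map, and $Y$ a nonempty finite set. Then there exist nonempty finite sets $\Theta$ and $\Xi$, a map $c\colon\Xi\to C$, and bijections $\beta_y\colon\Xi\to\Omega\times\Theta$ for $y\in Y$, with the following properties:
\begin{itemize}
\item[(i)] Let $\omega_y(\xi)$ denote the $\Omega$-coordinate of $\beta_y(\xi)$. For each $y\in Y$, we have $\kappa(\omega_y(\xi))=c(\xi)$ for all $\xi$ outside a set of measure at most $\delta$.
\item[(ii)] For all distinct $y,y'\in Y$ and all $w\in W$, $\theta\in\Theta$, there is $s\in W^V$ with $\partial s=\mathbf1$ such that
\[
\beta_{y'}\beta_y^{-1}(i,w,\theta)\in\{(i,w+s_i)\}\times\Theta\qquad\text{for every } i\in V.
\]
\end{itemize}
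\end{proposition}

\begin{proof}
Let $K$ be large enough for Lemma~\ref{marginals} to hold with $\alpha=\delta/M$. For $(i,w)\in\Omega$ and $c\in C$, set
\[
p(c\mid i,w)=(1-\delta)\,1_{\{\kappa(i,w)\}}(c)+\frac{\delta}{\lvert C\rvert},
\]
and
\[
p_i(c)=\E_{w\in W}\,p(c\mid i,w),\qquad f_{i,c}(w)=\frac{p(c\mid i,w)}{p_i(c)}.
\]
Both $p(c\mid i,w)$ and $p_i(c)$ lie in $[\alpha,1]$. Hence $f_{i,c}$ is a rational-valued density with values in $[\alpha,\alpha^{-1}]$. Define a probability measure $\mu$ on $Q=V\times C\times W^Y$ by
\[
\mu\big(i,c,(w_y)_{y\in Y}\big)=\frac{p_i(c)}{N}\prod_{y\in Y}\frac{f_{i,c}(w_y)}{\lvert W\rvert}.
\]

Fix $y\in Y$ and $w\in W$, and let $\underline w\in W^V$ be the constant family with value $w$. Consider the following random experiment. First choose $c_i\in C$ with law $p(\,\cdot\mid i,w)$, independently for $i\in V$. Given these choices, choose $v^{y'}\in W^V$ independently for each $y'\neq y$, according to a measure as in Lemma~\ref{marginals} with $b=\mathbf1+\partial\underline w$ and marginals $f_{i,c_i}$. Finally, put $v^y=\underline w$.

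There are finitely many such experiments, and all their probabilities are rational. So we can find one finite set $\Theta$ such that the outcome of each experiment is realized as a function of a uniformly distributed $\theta\in\Theta$. Define $F_y\colon\Omega\times\Theta\to Q$ by
\[
F_y(i,w,\theta)=\big(i,c_i,(v_i^{y'})_{y'\in Y}\big),
\]
using the outcome at $\theta$ of the experiment associated to $(y,w)$. The preimage under $F_y$ of a point $\big(i,c,(w_{y'})_{y'}\big)$ has measure
\[
\frac{1}{N\lvert W\rvert}\,p(c\mid i,w_y)\prod_{y'\neq y}\frac{f_{i,c}(w_{y'})}{\lvert W\rvert}=\mu\big(i,c,(w_{y'})_{y'}\big),
\]
which does not depend on $y$. Consequently, there are a finite set $\Xi$, a map $F\colon\Xi\to Q$ and bijections $\beta_y\colon\Xi\to\Omega\times\Theta$ with $F_y\circ\beta_y=F$ for all $y$. Let $c(\xi)$ be the $C$-coordinate of $F(\xi)$.

Property (i) holds because $c_i\neq\kappa(i,w)$ with probability at most $\delta$. To check (ii), note that if $F(\xi)=\big(i,c,(w_y)_y\big)$, then $\omega_y(\xi)=(i,w_y)$ for every $y$. The $\Omega$-coordinate of $\beta_{y'}\beta_y^{-1}(i,w,\theta)$ is therefore $(i,v_i^{y'})$, where $v^{y'}$ comes from the outcome at $\theta$ of the experiment associated to $(y,w)$. Thus we can take $s=v^{y'}+\underline w$.
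\end{proof}

\section{Hidden elements and averaging}\label{hidden}

Let $X$ be a finite-dimensional $\F_2$-vector space. By a \emph{group over $X$} we will mean a finite group $\Gamma$ containing $\Heis(X)$ in such a way that $z$ is central in $\Gamma$. It gives rise to an inclusion $B_X\subseteq A_\Gamma$.

\begin{definition}\label{hidden-def}
Let $\Gamma$ be a group over $X$. A \emph{model} of $\Gamma$ is a nonempty finite $\Gamma$-set $\Lambda$ together with a $\Heis(X)$-equivariant map $\pi\colon\Lambda\to\widetilde X$.

Let $m\in\N$ and $\delta\geq0$. An element $t\in\Gamma$ is said to be \emph{$(m,\delta)$-hidden} if for every map $\kappa\colon\widetilde X\to\{1,\dotsc,m\}$ there is a model $(\Lambda,\pi)$ such that
\[
\kappa(\pi(t\lambda))=\kappa(\pi(\lambda))
\]
for all $\lambda\in\Lambda$ outside a set of measure at most $\delta$.
\end{definition}

This property becomes weaker when $m$ decreases or $\delta$ increases. In any model, $z$ acts without fixed points. Moreover, $\pi$ is measure-preserving, as $\Heis(X)$ is transitive on $\widetilde X$. Hence $\xi\mapsto\xi\circ\pi$ is an isometric $B_X$-module map from $L_-^2(\widetilde X)$ into the $A_\Gamma$-module $L_-^2(\Lambda)$.

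\begin{lemma}\label{almost-fixed}
For all $r\in\N$ and $\eps>0$ there are $m\in\N$ and $\delta>0$ with the following property. Let $\Gamma$ be a group over some $X$, let $t\in\Gamma$ be $(m,\delta)$-hidden, and let $x_1,\dotsc,x_r\in B_X$ be contractions. Then there is a unit vector $\zeta$ in some representation of $A_\Gamma$ such that
\[
\|u(t)x_l\zeta-x_l\zeta\|\leq\eps\qquad\text{for } l=1,\dotsc,r.
\]
\end{lemma}

\begin{proof}
Choose $k\in\N$ and then $\delta>0$ such that
\[
\frac{2\sqrt{3r+2}}{k}+2k\sqrt\delta\leq\eps,
\]
and set $m=(2k^2+1)^{2r}$.

Let $\xi$ be a random odd function on $\widetilde X$ whose values on $\{0\}\times X$ are independent uniform signs. Each value of $x_l\xi$ is a linear combination of these signs, with a coefficient vector of Euclidean norm at most one. Its fourth absolute moment is therefore at most $3$. So we can fix a realization $\xi$, which is a unit vector in $L^2_-(\widetilde X)$, with $\|x_l\xi\|_4^4\leq3r$ for all $l$.

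Let $\eta_l$ be the odd function obtained from $x_l\xi$ by replacing all values of modulus larger than $k$ by $0$, and rounding the real and imaginary parts of the other values towards zero to multiples of $1/k$. Then
\[
\|\eta_l\|_\infty\leq k\qquad\text{and}\qquad\|x_l\xi-\eta_l\|_2^2\leq\frac{3r+2}{k^2}.
\]
The map $(\eta_1,\dotsc,\eta_r)\colon\widetilde X\to\C^r$ takes at most $m$ values. Hence there is a model $(\Lambda,\pi)$ such that each $\eta_l\circ\pi$ agrees with $\eta_l\circ\pi\circ t$ outside a set of measure at most $\delta$. This gives
\[
\|u(t)(\eta_l\circ\pi)-\eta_l\circ\pi\|_2\leq2k\sqrt\delta.
\]
Set $\zeta=\xi\circ\pi\in L^2_-(\Lambda)$. Since $x_l\zeta=(x_l\xi)\circ\pi$, the conclusion follows from the triangle inequality.
\end{proof}

We come to the inductive step. It makes all elements outside the Heisenberg group small on average, while hidden elements stay hidden.

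\begin{proposition}\label{step}
Let $\Gamma$ be a group over $X$ and let $0<\eps<1$ be rational. Suppose that $n\geq1$ and that $t_j\in\Gamma$ is $(m_j,\delta_j)$-hidden for $j=1,\dotsc,n$. Then there exist a nonzero finite-dimensional $\F_2$-vector space $\Omega$, a group $\Gamma'$ over $X\oplus\Omega$, and an embedding $\Gamma\leq\Gamma'$ extending the inclusion $\Heis(X)\leq\Heis(X\oplus\Omega)$, such that the following conditions hold:
\begin{itemize}
\item[(i)] $\Gamma\cap\Heis(X\oplus\Omega)=\Heis(X)$.
\item[(ii)] Each $t_j$ is $(m_j,\delta_j+\eps)$-hidden in $\Gamma'$.
\item[(iii)] There is a subgroup $R\leq\Heis(\Omega)$ not containing $z$ such that, in $A_{\Gamma'}$,
\[
\Big\|\frac1{\lvert R\rvert}\sum_{h\in R}u(hgh^{-1})\Big\|\leq\eps\qquad\text{for all } g\in\Gamma\setminus\Heis(X).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $L\geq\eps^{-2}$ be a power of two and set $M=(\max_jm_j)^{2\lvert X\rvert}$. Choose $K$ such that Proposition~\ref{bijections} holds for $M$, $\eps/2$ and $L$, and let $\Omega=V\oplus W$ be the associated space. Let $Y$ be the set of right cosets $[k]=\Heis(X)k$, where $k\in\Gamma$. Note that
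\begin{equation}\label{cosets}
[gk]=[k]\quad\Longleftrightarrow\quad g\in\Heis(X).
\end{equation}

\smallskip\noindent\emph{Construction of $\Gamma'$.}
Fix $j$ and a map $\kappa'\colon\widetilde X\times\Omega\to\{1,\dotsc,m_j\}$. Let $C$ be the set of all maps from $\widetilde X$ to $\{1,\dotsc,m_j\}$, and define $\kappa\colon\Omega\to C$ by $\kappa(\omega)=\kappa'(\,\cdot\,,\omega)$. Let $\Theta$, $\Xi$, $c$ and $(\beta_y)_{y\in Y}$ be given by Proposition~\ref{bijections}.

For each $f\in C$, choose a model $(\Lambda_f,\pi_f)$ of $\Gamma$ in which $f\circ\pi_f$ is invariant under $t_j$ outside a set of measure at most $\delta_j$. Replacing $\Lambda_f$ by $\Lambda_f\times\Gamma$ with the diagonal action, we may assume that $\Gamma$ acts freely. Taking disjoint unions of copies, we may also assume that all $\Lambda_f$ have the same cardinality. Every $\Heis(X)$-orbit in $\Lambda_f$ is then free and contains a point which $\pi_f$ maps to $(0,0)$. Choosing one such point in each orbit and matching the chosen points, we obtain $\Heis(X)$-equivariant bijections between the sets $\Lambda_f$ that intertwine the maps $\pi_f$. Thus we may assume that all these models have the same underlying set $\Lambda$, the same map $\pi$ and the same action of $\Heis(X)$. We denote their $\Gamma$-actions by $\rho_f$.

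Set $\Lambda'=\Lambda\times\Gamma\times(\Omega\times\Theta)$. Each point of $\Lambda'$ can be written in a unique way as $(\lambda,k,\beta_{[k]}(\xi))$ with $\xi\in\Xi$, and we let $\Gamma$ act by
\begin{equation}\label{action}
g\cdot\big(\lambda,k,\beta_{[k]}(\xi)\big)=\big(\rho_{c(\xi)}(g)\lambda,\ gk,\ \beta_{[gk]}(\xi)\big).
\end{equation}
This is a faithful action. By \eqref{cosets}, an element $h\in\Heis(X)$ sends $(\lambda,k,\omega,\theta)$ to $(h\lambda,hk,\omega,\theta)$. For $a\in\Omega$ and $\chi\in\Omega^*$, put
\[
T_a(\lambda,k,\omega,\theta)=(\lambda,k,\omega+a,\theta),\qquad D_\chi(\lambda,k,\omega,\theta)=z^{\chi(\omega)}\cdot(\lambda,k,\omega,\theta).
\]
These permutations commute with $\Heis(X)$ and satisfy \eqref{weyl}, so we get an action of $\Heis(X\oplus\Omega)$ on $\Lambda'$. The map
\[
\pi'\colon\Lambda'\to\widetilde X\times\Omega,\qquad\pi'(\lambda,k,\omega,\theta)=(\pi(\lambda),\omega),
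\]
is equivariant for this action, which is therefore faithful.

Now let $\Sigma$ be the disjoint union of the sets $\Lambda'$, taken over the finitely many pairs $(j,\kappa')$. We define $\Gamma'$ to be the group of permutations of $\Sigma$ generated by $\Gamma$ and $\Heis(X\oplus\Omega)$. It is finite and $z$ is central in it, so it is a group over $X\oplus\Omega$. Each $(\Lambda',\pi')$ is a model of $\Gamma'$.

\smallskip\noindent\emph{Proof of} (i).
The elements of $\Heis(X\oplus\Omega)$ do not change the coset $[k]$ of a point. So (i) follows from \eqref{cosets}.

\smallskip\noindent\emph{Proof of} (ii).
Consider the model $(\Lambda',\pi')$ associated to $(j,\kappa')$. Recall that $c(\xi)$ is a function on $\widetilde X$, and define $\psi\colon\Lambda'\to\{1,\dotsc,m_j\}$ by
\[
\psi\big(\lambda,k,\beta_{[k]}(\xi)\big)=c(\xi)(\pi(\lambda)).
\]
By \eqref{action} and the choice of the actions $\rho_f$, we have $\psi\circ t_j=\psi$ outside a set of measure at most $\delta_j$. The value of $\kappa'\circ\pi'$ at the same point is $\kappa(\omega_{[k]}(\xi))(\pi(\lambda))$. So Proposition~\ref{bijections}(i) shows that $\kappa'\circ\pi'=\psi$ outside a set of measure at most $\eps/2$. Since $t_j$ preserves the measure, we conclude that $\kappa'\circ\pi'\circ t_j=\kappa'\circ\pi'$ outside a set of measure at most $\delta_j+\eps$.

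\smallskip\noindent\emph{Proof of} (iii).
We regard $W^*$ as the space of linear forms on $\Omega$ vanishing on $V$, and set
\[
R=\{T_iD_\chi:i\in V,\ \chi\in W^*\}.
\]
This is an abelian subgroup of $\Heis(\Omega)$ which does not contain $z$. Let $\Delta$ consist of those elements of $\Gamma'$ that preserve every $\langle z\rangle$-orbit in $\Sigma$. Then $\Delta$ is an abelian normal subgroup of $\Gamma'$ containing all $D_\chi$.

Fix $g\in\Gamma\setminus\Heis(X)$. The formula
\[
d_\chi=g^{-1}D_\chi gD_\chi
\]
defines a homomorphism from $W^*$ into $\Delta$. For $J\in\cS_0$, let $\chi_J\in W^*$ be given by $\chi_J(w)=w(J)$. We claim that
\begin{equation}\label{relation}
\prod_{i\in I}T_i\,d_{\chi_{I+i}}\,T_i=z\qquad\text{for every } I\in\cS.
\end{equation}
It suffices to check this on each $\Lambda'$. Fix $\lambda$, $k$, $w$ and $\theta$, and consider the points $x_a=(\lambda,k,(a,w),\theta)$ for $a\in V$. Since $[gk]\neq[k]$, Proposition~\ref{bijections}(ii) gives a single $s\in W^V$ with $\partial s=\mathbf1$ such that the $\Omega$-coordinate of $g\cdot x_a$ is $(a,w+s_a)$ for every $a\in V$. Hence $d_\chi\cdot x_a=z^{\chi(s_a)}\cdot x_a$. As $T_i\cdot x_a=x_{a+i}$, the left-hand side of \eqref{relation} acts on $x_a$ as $z$ raised to the power
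\[
\sum_{i\in I}s_{a+i}(I+i)=(\partial s)(I+a)=1.
\]
This proves the claim.

In $A_{\Gamma'}$, set
\[
q=\frac1{\lvert W\rvert}\sum_{\chi\in W^*}u(d_\chi)\qquad\text{and}\qquad q_i=u(T_i)\,q\,u(T_i)\quad\text{for } i\in V.
\]
These are projections in the commutative algebra spanned by $u(\Delta)$, and we have $u(T_id_\chi T_i)q_i=q_i$ for all $\chi\in W^*$. For $I\in\cS$, it follows from \eqref{relation} that the product $\prod_{i\in I}q_i$ is unchanged by multiplication with $u(z)=-1$. So any $K$ of the projections $q_i$ have product zero, and therefore $\sum_{i\in V}q_i\leq K$.

Since $D_\chi gD_\chi=gd_\chi$, we have
\[
\frac1{\lvert R\rvert}\sum_{h\in R}u(hgh^{-1})=\frac1N\sum_{i\in V}u(T_igT_i)\,q_i.
\]
Writing the last sum as the product of a row and a column, we see that the norm of this element is at most
\[
\frac1N\cdot N^{1/2}\cdot\Big\|\sum_{i\in V}q_i\Big\|^{1/2}\leq\Big(\frac KN\Big)^{1/2}=L^{-1/2}\leq\eps.\qedhere
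\]
\end{proof}

\section{The relative Dixmier property without selflessness}\label{example}

\begin{theorem}\label{main}
There exist a countable locally finite group $G$, a subgroup $H\simeq\bigoplus_\N\Z_2$ and a two-cocycle $\sigma\colon G\times G\to\{\pm1\}$ such that $B=C_r^*(H,\sigma)$ and $A=C_r^*(G,\sigma)$ satisfy the following conditions:
\begin{itemize}
\item[(i)] $B$ is isomorphic to the CAR algebra.
\item[(ii)] There is an increasing sequence of finite subgroups $H_n\leq H$ such that
\[
\lim_{n\to\infty}\Big\|\frac1{\lvert H_n\rvert}\sum_{h\in H_n}\lambda_\sigma(h)a\lambda_\sigma(h)^*-\tau(a)1\Big\|=0\qquad\text{for all } a\in A.
\]
\item[(iii)] There are $t_1,t_2,\dotsc\in G\setminus H$, with each $\lambda_\sigma(t_j)$ self-adjoint, having the following property. Let $r\in\N$ and $\eps>0$. If $j$ is large enough, then for all contractions $x_1,\dotsc,x_r\in B$ there is a state $\varphi$ on $A$ such that
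\[
\varphi\big(x_l^*(1-\lambda_\sigma(t_j))x_l\big)\leq\eps\qquad\text{for } l=1,\dotsc,r.
\]
\end{itemize}
In particular, $B\subseteq A$ has the relative Dixmier property and is $C^*$-irreducible, but it is not selfless.
\end{theorem}

\begin{proof}
We construct $\F_2$-vector spaces $X_1\subseteq X_2\subseteq\dotsb$, groups $\Gamma_1\leq\Gamma_2\leq\dotsb$ with $\Gamma_n$ a group over $X_n$, and involutions $\tilde t_n\in\Gamma_n\setminus\Heis(X_n)$, in such a way that
\begin{equation}\label{induction}
\tilde t_j\ \text{ is }\ \Big(j,\sum_{j\leq k<n}2^{-k}\Big)\text{-hidden in }\Gamma_n\quad\text{whenever } j\leq n.
\end{equation}

Start with $X_1=\F_2$ and $\Gamma_1=\Heis(X_1)\times\Z_2$, and let $\tilde t_1$ be the generator of $\Z_2$. It is $(1,0)$-hidden, as one sees by letting it act trivially on $\widetilde X_1$. Given $\Gamma_n$, apply Proposition~\ref{step} to $\tilde t_1,\dotsc,\tilde t_n$ with $\eps=2^{-n}$. This gives a space $\Omega_n$, a group $\Gamma_n'$ over $X_{n+1}=X_n\oplus\Omega_n$, and a subgroup $R_n\leq\Heis(\Omega_n)$. Set $\Gamma_{n+1}=\Gamma_n'\times\Z_2$, and let $\tilde t_{n+1}$ generate the new factor. Every model of $\Gamma_n'$ becomes a model of $\Gamma_{n+1}$ if we let $\tilde t_{n+1}$ act trivially. Hence \eqref{induction} holds in $\Gamma_{n+1}$ for $j\leq n$. As $\Gamma_n'$ has at least one model, it also holds for $j=n+1$.

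Let $\Gamma=\bigcup_n\Gamma_n$ and $G=\Gamma/\langle z\rangle$, and let $\sigma$ and $u\colon\Gamma\to A$ be as in Section~\ref{prel}. Set $H_n=\Heis(X_n)/\langle z\rangle\simeq X_n\oplus X_n^*$ and $H=\bigcup_nH_n$, and let $t_j$ be the image of $\tilde t_j$ in $G$. Then $G$ is countable and locally finite, and $H\simeq\bigoplus_\N\Z_2$. By Proposition~\ref{step}(i), $t_j\notin H$. Also, $\lambda_\sigma(t_j)=\pm u(\tilde t_j)$, and we choose the section defining $\sigma$ so that $\lambda_\sigma(t_j)=u(\tilde t_j)$ for all $j$. This is a self-adjoint unitary.

\smallskip
(i): The algebra $B$ is the closure of the increasing union of the full matrix algebras $B_{X_n}$, whose sizes are unbounded powers of two.

(ii): Let $P_n\colon A\to A$ be the average over $H_n$. These maps are unital contractions, so it suffices to show that $P_n(u(g))\to0$ for every $g\in\Gamma\setminus\langle z\rangle$. Let $n$ be such that $g\in\Gamma_n$. If $g\in\Heis(X_n)$, then $g$ is conjugate to $zg$ in $\Heis(X_n)$, so $P_{n+1}(u(g))=0$. Otherwise, we use that $P_{n+1}$ is unchanged if we first average over $R_n$. Then Proposition~\ref{step}(iii) gives $\|P_{n+1}(u(g))\|\leq2^{-n}$.

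(iii): Let $m$ and $\delta$ be given by Lemma~\ref{almost-fixed} for $r$ and $\sqrt\eps$, and let $j\geq m$ be such that $2^{1-j}\leq\delta$. By \eqref{induction}, $\tilde t_j$ is $(m,\delta)$-hidden in $\Gamma_n$ for every $n\geq j$. Given contractions $x_1,\dotsc,x_r\in B$, choose $n\geq j$ and contractions $y_l\in B_{X_n}$ with $\|x_l-y_l\|\leq\eps/8$. Let $\zeta$ be the unit vector provided by Lemma~\ref{almost-fixed} for $y_1,\dotsc,y_r$, and extend the associated vector state on $A_{\Gamma_n}$ to a state $\varphi$ on $A$. Then
\[
\varphi\big(y_l^*(1-\lambda_\sigma(t_j))y_l\big)=\tfrac12\|u(\tilde t_j)y_l\zeta-y_l\zeta\|^2\leq\eps/2.
\]
Replacing $y_l$ by $x_l$ changes the left-hand side by at most $4\|x_l-y_l\|\leq\eps/2$. This proves (iii).

\smallskip
The relative Dixmier property is immediate from (ii). As $\tau$ is faithful, (ii) also shows that any nonzero ideal of an intermediate $C^*$-algebra contains a nonzero scalar, so the inclusion is $C^*$-irreducible. Finally, let $r$, $\eps$ and $j$ be as in (iii). For all unitaries $v_1,\dotsc,v_r\in B$ we get
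\begin{equation}\label{no-averaging}
\Big\|\frac1r\sum_{l=1}^rv_l^*\lambda_\sigma(t_j)v_l\Big\|\geq1-\eps,
\end{equation}
although $\tau(\lambda_\sigma(t_j))=0$. Taking $r=5$ and $\eps=1/20$, we conclude from Theorem~\ref{known}(i) that the inclusion is not selfless.
\end{proof}

\begin{corollary}\label{consequences}
Let $G$, $H$, $\sigma$ and $B\subseteq A$ be as in Theorem~\ref{main}.
\begin{itemize}
\item[(i)] If $H\leq G_0\leq G$, then $C_r^*(G_0,\sigma)$ is a simple AF algebra with a unique tracial state, and is selfless.
\item[(ii)] The inclusion $B\otimes B\subseteq A\otimes B$, which is associated to $H\times H\leq G\times H$ and $\sigma\times\sigma$, is selfless. The inclusion $B\subseteq A$ is not $\cZ$-stable.
\item[(iii)] There is an involution $t\in G$ such that $B\subseteq C_r^*(\langle H,t\rangle,\sigma)$ has the relative Dixmier property and is not selfless.
\end{itemize}
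\end{corollary}

\begin{proof}
(i): The algebra is AF since $G_0$ is locally finite, and Theorem~\ref{main}(ii) shows that it is simple with a unique tracial state. Being infinite-dimensional with strict comparison, it is selfless by \cite[Theorem~1.1]{RobertSC}.

(ii): The inclusion $B\otimes B\subseteq A\otimes B$ is $\cZ$-stable because $B\simeq B\otimes\cZ$. The averages over $H_n\times H_n$ converge pointwise in norm to $(\tau\otimes\tau)(\,\cdot\,)1$, so it has the relative Dixmier property. Both assertions now follow from Theorem~\ref{known}(ii).

(iii): Take $t=t_j$, where $j$ is such that \eqref{no-averaging} holds with $r=5$ and $\eps=1/20$.
\end{proof}

\begin{remark}
Another consequence of selflessness is that $\tau$ can be excised by positive elements of $B$, see \cite[Theorem~2.5(v)]{HKEPR}. Our inclusion has this property as well. Indeed, let $E\colon A\to B$ be the canonical conditional expectation, and set
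\[
p_n=\frac1{\lvert R_n\rvert}\sum_{h\in R_n}u(h).
\]
This is a nonzero projection in $B$ commuting with $B_{X_n}$. Since $p_nu(h)=p_n$ for $h\in R_n$, Proposition~\ref{step}(iii) gives that $\|p_n(a-E(a))p_n\|\to0$ for every $a\in A$. Given $k\in\N$, we can find a nonzero projection $f$ in some $B_{X_{k'}}$ such that $fbf=\tau(b)f$ for all $b\in B_{X_k}$. For $n\geq k'$, the product $e_n=fp_n$ is then a nonzero projection in $B$, and $\|e_nae_n-\tau(a)e_n\|\to0$ for all $a\in A_{\Gamma_k}$. Thus the relative Dixmier property and relative excision together do not imply selflessness.
\end{remark}

Local finiteness of $G$ is used in an essential way above: it guarantees that the finite permutation representations we construct define states on the reduced algebra. Such representations are not available for a subgroup that is nonamenable, so the construction does not apply directly to the untwisted problem.

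\begin{question}
Suppose that $H\leq G$, that $C_r^*(H)$ is selfless, and that the inclusion $C_r^*(H)\subseteq C_r^*(G)$ has the relative Dixmier property. Must this inclusion be selfless?
\end{question}

\end{document}
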